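\documentclass[a4paper,11pt,oneside]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{maintheorem}{\medskip\noindent\textbf{Main Theorem.}\em}{\par\medskip}
\newenvironment{proof}{\noindent\textbf{Proof}\newline}{\ $\square$\par\medskip}

\begin{document}
\title{Positive almost laws for bounded semigroups of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive word is a word in letters $x,y$ that involves no inverses.
Belovs, Montoya and Yakary{\i}lmaz have conjectured that any two distinct
positive words $u,v$ can be separated without error by a quantum automaton
with two states or, equivalently, that the trace of $u^{-1}v$ has a zero on
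$SU(2)\times SU(2)$. We disprove this. For all $n$ and $\varepsilon>0$
there are distinct positive words whose values differ by less than
$\varepsilon$ at every pair of unitary $n\times n$ matrices and, more
generally, at every pair of $n\times n$ matrices whose products obey a
given bound. Hence no fixed number of states allows quantum or
probabilistic automata to separate all pairs of words, even with bounded
error.
\end{abstract}

\section{Introduction}

A \emph{positive word} is an element of the free monoid on $x,y$, which we
regard as a subset of the free group $F$ on $x,y$. An automaton
\emph{separates} two positive words \emph{exactly} if it accepts one with
probability $1$ and the other with probability $0$. Belovs, Montoya and
Yakary{\i}lmaz~\cite{BMY} conjectured that any two distinct positive words
$u,v$ are separated exactly by some (measure-once) quantum automaton with
two states. This asks for $X,Y\in U(2)$ and a unit vector whose images
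under $u(X,Y)$ and $v(X,Y)$ are orthogonal. In other words, with
$w=u^{-1}v$, the trace polynomial $\tr w(X,Y)$ should have a root with
$X,Y\in SU(2)$.

The conjectured conclusion is known for various families of pairs.
(See~\cite{BMY} for pairs with different exponent sums and for a
nondeterministic version; see the recent paper of Chen and Wu~\cite{CW} for
families with equal exponent sums.) The analogous statement for arbitrary
non-trivial $w\in F$ is false, since Thom~\cite{Thom} has constructed
\emph{almost laws}: non-trivial words all of whose values on $U(n)$ are
close to $1$. His words are iterated commutators lying in the second
derived subgroup $F''$. No word $u^{-1}v$ as above lies in $F''$, because
the maps $t\mapsto 2t$ and $t\mapsto 2t+1$ generate a free monoid in a
metabelian group. We prove that positive almost laws nevertheless exist,
and not only for groups:

\begin{maintheorem}
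Let $n\geq 1$, $R\geq 1$ and $\varepsilon>0$. There are distinct positive
words $u,v$ of the same length such that
\[ \|u(X,Y)-v(X,Y)\|<\varepsilon \]
for every pair $X,Y$ of complex $n\times n$ matrices that generates a
semigroup all of whose elements have operator norm at most $R$.
\end{maintheorem}

Taking $n=2$ and $R=1$ gives $\tr w(X,Y)>2-\varepsilon^2$ for all
$X,Y\in SU(2)$, so the conjecture is false. Adding states or allowing
errors does not repair it. A one-way probabilistic automaton with $k$
states acts by contractions of the $\ell^1$-norm on $\C^k$. A one-way
quantum automaton with $k$ states, whether its transitions are unitaries or
arbitrary quantum channels, acts by contractions of the trace norm on
$k\times k$ matrices. In each case the acceptance probability of a word is
a linear functional of norm at most $1$, evaluated at the image of a unit
vector. These norms are equivalent to Euclidean norms, with constants
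depending only on $k$. Hence \emph{for all $k$ and $\varepsilon>0$ there
are two distinct words whose acceptance probabilities differ by less than
$\varepsilon$ for every such automaton with $k$ states.} We make no attempt
to estimate the lengths of these words.

One step of our proof resembles an idea from Howie and Williams' work~\cite{HW} on
generalized triangle groups. They observe that if the trace polynomial has
a repeated root at a representation with finite image, then the relation
survives a first order deformation, and that such deformations can be
computed in a vector space on which the finite group acts. Here
a finite subgroup is used to manufacture relations that survive
every first order deformation, and iterating the construction turns rough
positive inverses of $x$ and $y$ into accurate ones
(Lemma~\ref{lem:contract}). For a single set of matrices, cancellation of
this kind is used in inverse-free forms of the Solovay--Kitaev
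theorem~\cite{BGT},\cite{BO},\cite{SCHL}. We also borrow the averaging
argument of~\cite{GKR},\cite{Kazhdan} in Lemma~\ref{lem:twirl}, Thom's use
of the pigeonhole principle in Lemma~\ref{lem:random}, and a substitution
of Mal'cev~\cite{Malcev} in Lemma~\ref{lem:compact}. The main new step is
Lemma~\ref{lem:cover}, in which a random construction shows that any
compact set of topologically generating pairs splits into a \emph{bounded}
number of pieces on which positive inverses exist.

\section{Preliminaries}

We write $\ell(w)$ for the length of a word $w$, and $w(s)$ for its value
at a pair $s=(X,Y)$. Each compact Lie group is given a bi-invariant metric
$d$, and $|g|=d(g,1)$. Thus $|gh|\leq|g|+|h|$ and $|hgh^{-1}|=|g|$. Pairs
are given the maximum metric, so that
\begin{equation}\label{eq:lip}
d(w(s),w(s'))\leq \ell(w)\,d(s,s').
\end{equation}

An \emph{$\varepsilon$-law} for a compact Lie group $G$ is a pair $(u,v)$
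of distinct positive words of the same length such that
$d(u(s),v(s))<\varepsilon$ for all $s\in G^2$. We say that $G$ \emph{has
almost laws} if it has an $\varepsilon$-law for each $\varepsilon>0$; by
compactness this does not depend on the metric. An $\varepsilon$-law for a
set of pairs of matrices is defined in the same way, using the operator
norm.

If $(U,V)$ and $(u,v)$ are both pairs of distinct positive words of the
same length, then so is $(U(u,v),V(u,v))$. If $(U,V)$ is an
$\varepsilon$-law for $G_1$ and $(u,v)$ is an $\varepsilon/\ell(U)$-law for
$G_2$, then this new pair is an $\varepsilon$-law for both groups. Hence
finitely many groups with almost laws have a common $\varepsilon$-law for
each $\varepsilon$.

By a \emph{simple group} we mean a compact connected simple Lie group $G$
with trivial centre. We take $d$ to be Riemannian, so that $\Ad g$ is an
isometry of the Lie algebra $\g$, and $\|\log g\|=|g|$ for $g$ near $1$. If
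$|g_1|,\ldots,|g_m|\leq t$, where $t$ is small enough, then for all
$h_1,\ldots,h_m\in G$
\begin{equation}\label{eq:bch}
\log \prod_{i=1}^m h_ig_ih_i^{-1}=\sum_{i=1}^m(\Ad h_i)\log g_i+O(t^2).
\end{equation}
The bound on $t$ and the implied constant depend only on $G$ and $m$.

A pair $s\in G^2$ is \emph{dense} if it generates a dense subgroup. In a
simple group the dense pairs form a non-empty open subset of
$G^2$~\cite{Field}. We need two further standard facts.

\begin{lemma}\label{lem:standard}
Let $G$ be a simple group.
\begin{enumerate}
\item There are finitely many proper closed subgroups $H_1,\ldots,H_k$ such
that every proper closed subgroup of $G$ is conjugate to a subgroup of some
$H_i$.
\item There is a finite subgroup $\Phi$ of $G$ with
$\sum_{\phi\in\Phi}\Ad\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O_1\times O_2$ be a non-empty open set of dense pairs. A closed
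subgroup is proper if and only if it misses $O_1$ or $O_2$, so the proper
closed subgroups form a compact space in the Hausdorff metric. By a theorem
of Montgomery and Zippin~\cite{MZ}, each closed subgroup $H$ lies in an
open subset of $G$ all of whose closed subgroups are conjugate into $H$.
Now take a finite subcover.

(2) Let $T$ be a maximal torus. Its normalizer has a finite subgroup
$\widetilde W$ mapping onto the Weyl group~\cite{Tits}. Choose $m$ so that
no root is trivial on $T_m=\{t\in T:t^m=1\}$, and let
$\Phi=T_m\widetilde W$. A vector of $\g$ fixed by $\Phi$ lies in the Lie
algebra of $T$ and is fixed by the Weyl group, so it is zero.
\end{proof}

To keep track of approximate inverses we use two extra letters
$\bar x,\bar y$. A word in $x,y,\bar x,\bar y$ represents an element of $F$
via $\bar x\mapsto x^{-1}$, $\bar y\mapsto y^{-1}$. It is \emph{null} if it
represents $1$ and contains both $x$ and $y$. A \emph{state} is a
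homomorphism $\sigma$ from the free monoid on these four letters to $G$.
Its \emph{base} is the pair $s=(\sigma(x),\sigma(y))$ and its \emph{error}
is
\[ e(\sigma)=\max\{|\sigma(x\bar x)|,|\sigma(y\bar y)|\}. \]
If the word $\omega$ represents $\gamma\in F$ then
\begin{equation}\label{eq:error}
d(\sigma(\omega),\gamma(s))\leq \ell(\omega)\,e(\sigma).
\end{equation}

For any word $\omega$ containing $x$ and $y$, fix words $x_\omega,y_\omega$
such that $xx_\omega$ and $yy_\omega$ are cyclic permutations of $\omega$.
If $\omega,\omega'$ are null, let $\omega*\omega'$ be the result of
substituting $x_\omega,y_\omega$ for $\bar x,\bar y$ in $\omega'$. This is
a null word of length at most $\ell(\omega)\ell(\omega')$. Let
$\sigma^\omega$ be the state with the same base as $\sigma$ that sends
$\bar x,\bar y$ to $\sigma(x_\omega),\sigma(y_\omega)$. Then
\begin{equation}\label{eq:star}
e(\sigma^\omega)=|\sigma(\omega)|,\qquad
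\sigma(\omega*\omega')=\sigma^\omega(\omega').
\end{equation}
Longer $*$-products are bracketed from the left.

\section{Proof of Main Theorem}

In Lemmas~\ref{lem:twirl}--\ref{lem:cover}, $G$ is a fixed simple group. We
begin by reproducing the identity $\sum\Ad\phi=0$ with words. It is
important that the number $N$ of words does not depend on the accuracy
$\delta$.

\begin{lemma}\label{lem:twirl}
Let $K\subset G^2$ be a compact set of dense pairs. There is $N\geq2$ such
that for each $\delta>0$ there are $\gamma_1,\ldots,\gamma_N\in F$, with
$\gamma_1=1$, satisfying
\[ \Big\|\sum_{i=1}^N\Ad\gamma_i(s)\Big\|\leq\delta\qquad(s\in K). \]
\end{lemma}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{lem:standard} and let $q$ be its order. We
first work near one pair $s_0\in K$.

Let $A$ be the closure of the additive subgroup of $\mathrm{End}(\g)$
generated by the maps $\Ad h(s_0)$, $h\in F$. Since $s_0$ is dense, $A$
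contains the connected set $\{\Ad g-I:g\in G\}$. The identity component of
$A$ is therefore a real vector space containing
$\sum_\phi(\Ad\phi-I)=-qI$, and so $I/q\in A$. Hence there are
$h_1,\ldots,h_m\in F$ and signs $\epsilon_j=\pm1$ such that
$T(s)=\sum_j\epsilon_j\Ad h_j(s)$ satisfies
\begin{equation}\label{eq:T}
\|qT(s)-I\|<1/10
\end{equation}
for all $s$ near $s_0$.

Given a family $(g_\phi)_{\phi\in\Phi}$ of elements of $F$, put
\[ r_{\phi,\psi}=g_{\phi\psi}g_\psi^{-1}g_\phi^{-1},\qquad
c_\phi=\prod_{\psi\in\Phi}\prod_{j=1}^m
h_jr_{\phi,\psi}^{\epsilon_j}h_j^{-1},\qquad g'_\phi=c_\phi g_\phi, \]
the products being taken in any fixed order, and define $r'_{\phi,\psi}$
from $(g'_\phi)$ in the same way. Then
\begin{eqnarray}
r_{\phi\psi,\chi}\,r_{\phi,\psi}&=&
r_{\phi,\psi\chi}\,(g_\phi r_{\psi,\chi}g_\phi^{-1}),\label{eq:cocycle}\\
r'_{\phi,\psi}&=&c_{\phi\psi}\,r_{\phi,\psi}\,
(g_\phi c_\psi^{-1}g_\phi^{-1})\,c_\phi^{-1}.\label{eq:new}
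\end{eqnarray}
Evaluate all these words at a pair $s$ satisfying~(\ref{eq:T}), and suppose
that $\Delta=\max|r_{\phi,\psi}|$ is small. Let
$Z_\phi=q^{-1}\sum_\psi\log r_{\phi,\psi}$, so that
$\|Z_\phi\|\leq\Delta$. Applying~(\ref{eq:bch}) to~(\ref{eq:cocycle}) and
averaging over $\chi$ gives
\[ Z_{\phi\psi}+\log r_{\phi,\psi}-(\Ad g_\phi)Z_\psi-Z_\phi=O(\Delta^2). \]
Also $\log c_\phi=qT(s)Z_\phi+O(\Delta^2)$. Thus~(\ref{eq:T})
and~(\ref{eq:new}) give $|r'_{\phi,\psi}|\leq3\Delta/10+O(\Delta^2)$. It
follows that there is $\Delta_0>0$, depending only on $G,q,m$, such that
\[ \Delta\leq\Delta_0\quad\Longrightarrow\quad
|r'_{\phi,\psi}|\leq\Delta/2\ \mbox{ and }\ |c_\phi|\leq2\Delta. \]
We may assume that $\|\Ad g-I\|\leq1/2$ whenever $|g|\leq5\Delta_0$.

Now choose the initial words $g_\phi$, and a neighbourhood $O$ of $s_0$, so
that both~(\ref{eq:T}) and $d(g_\phi(s),\phi)\leq\Delta_0/3$ hold on $O$.
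Repeating the passage from $(g_\phi)$ to $(g'_\phi)$ gives families of
words whose values converge, uniformly for $s\in O$, to homomorphisms
$\rho_s:\Phi\to G$ with $d(\rho_s(\phi),\phi)\leq5\Delta_0$. The map
$q^{-1}\sum_\phi\Ad\rho_s(\phi)$ is idempotent and has norm at most $1/2$,
so it is zero. Thus there are families of $q$ words for which
$\sum_\phi\Ad g_\phi(s)$ is arbitrarily small, uniformly on $O$.

Cover $K$ by $k\geq1$ such neighbourhoods. For each of them choose a family
whose sum has norm at most $\delta/q^{k-1}$ there. Each of the $k$ sums has
norm at most $q$ everywhere, so their product has norm at most $\delta$ on
$K$. This product is a sum of $N=q^k$ terms $\Ad\gamma_i(s)$. Finally
multiply every $\gamma_i$ on the left by $\gamma_1^{-1}$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $K$ be a compact set of dense pairs. There are constants $0<e_K\leq1$
and $C_K$ with the following property. For each $0<t\leq1$ there is a null
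word $\kappa=\kappa(K,t)$, of length at most $C_K/t$, such that
$|\sigma(\kappa)|\leq t$ for every state $\sigma$ with base in $K$ and
error at most $e_K$.
\end{lemma}

\begin{proof}
Take $N$ and $\gamma_1,\ldots,\gamma_N$ from Lemma~\ref{lem:twirl}, with
$\delta=1/(4N)$. Choose words $c_1,\ldots,c_N$ in $x,y,\bar x,\bar y$ such
that $p_i=c_1\cdots c_{i-1}$ represents $\gamma_i$ for each $i$, and
$r=c_1\cdots c_N$ is null. We repeatedly apply the operation
\[ (c_1,\ldots,c_{N-1},c_N)\mapsto(c_1r,\ldots,c_{N-1}r,c_N), \]
where $r$ and $p_i$ always denote the current product and partial products.
It replaces $r$ by a null word $r'$ of length $N\ell(r)$.

Apply a state $\sigma$, which we omit from the notation. In $G$ we have
\[ r'=(p_2rp_2^{-1})\cdots(p_Nrp_N^{-1})\,r, \]
and so by~(\ref{eq:bch})
\begin{equation}\label{eq:repeated}
\log r'=\Big(\sum_{i=1}^N\Ad p_i\Big)\log r+O(|r|^2).
\end{equation}
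(If the $p_i$ run through $\Phi$ then the linear term vanishes. This resembles the
repeated root referred to in the Introduction.) The operation moves each
$p_i$ by a distance of at most $N|r|$.

Choose $0<a\leq1$ so that the last term of~(\ref{eq:repeated}) has norm at
most $|r|/(2N)$ when $|r|\leq a$, and so that $\|\Ad g-I\|\leq1/(4N^2)$
when $|g|\leq(2N+1)a$. Let $\ell_0$ be the length of the initial word $r$,
and put $e_K=a/\ell_0$. Suppose that $\sigma$ has base $s\in K$ and error
at most $e_K$. By~(\ref{eq:error}) we initially have $|r|\leq a$ and
$d(p_i,\gamma_i(s))\leq a$.

We claim that $|r|\leq aN^{-j}$ after $j$ operations. If this holds up to
stage $j$, then at that stage
\[ d(p_i,\gamma_i(s))\leq a+Na(1+N^{-1}+N^{-2}+\cdots)\leq(2N+1)a. \]
Hence $\|\sum_i\Ad p_i\|\leq\delta+N/(4N^2)=1/(2N)$,
and~(\ref{eq:repeated}) gives $|r'|\leq|r|/N$. This proves the claim. Let
$\kappa$ be the word $r$ at the first stage $j$ with $N^{-j}\leq t$. Its
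length is $N^j\ell_0\leq N\ell_0/t$.
\end{proof}

From now on we fix closed balls $B_1,B_2\subset G$, of positive radius,
such that $B=B_1\times B_2$ consists of dense pairs. The constants
$L,\theta,\tau$ in the next two lemmas depend only on $G$ and this choice.
A \emph{random word} is a word-valued random variable taking finitely many
values.

\begin{lemma}\label{lem:random}
There are constants $L>1$ and $0<\theta<1$ such that for each integer
$\nu\geq1$ there is a random null word $\omega$, of length at most $L^\nu$,
satisfying
\[ \Prob\big(|\sigma(\omega)|>e_B\big)\leq\theta^\nu \]
for every state $\sigma$ with base in $B$, whatever its error.
\end{lemma}

\begin{proof}
By compactness there is $k\geq2$ such that among any $k+1$ points of $G$
some two are within $e_B$ of each other. So for each $g\in G$ there is
$1\leq j\leq k$ with $|g^j|\leq e_B$. Let $\kappa=\kappa(B,e_B/k)$, and
choose $j$ uniformly from $\{1,\ldots,k\}$. For any state $\sigma$ with
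base in $B$, the inequality $|\sigma(\kappa^j)|\leq e_B$ holds with
probability at least $1/k$. If $e(\sigma)\leq e_B$ then it holds for all
choices of $j$.

Let $\omega=\kappa^{j_1}*\cdots*\kappa^{j_\nu}$, where the $j_i$ are chosen
independently. By~(\ref{eq:star}), once a partial product has value within
$e_B$ of $1$, so do all later ones. Moreover each partial product has this
property with probability at least $1/k$, conditionally on the earlier
choices. We can thus take $\theta=1-1/k$ and $L=k\,\ell(\kappa)$.
\end{proof}

\begin{lemma}\label{lem:equi}
There is a constant $\tau>0$ with the following property. For each compact
set $K$ of dense pairs there is a list $(a_1,b_1),\ldots,(a_m,b_m)$ of
pairs of positive words, where $m\geq1$, each $a_i$ begins with $x$ and
each $b_i$ begins with $y$, such that every $s\in K$ satisfies
$(a_i(s),b_i(s))\in B$ for at least $\tau m$ values of $i$.
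\end{lemma}

\begin{proof}
By the Peter--Weyl theorem there are real functions $f_1,f_2$ on $G$, each
a finite sum of matrix coefficients, such that $f_i$ is bounded above by
the indicator function of $B_i$ and has positive mean $\mu_i$ with respect
to Haar measure.

Let $h$ run through the $3^j$ products of $j$ factors from $\{1,x,y\}$,
counted with repetitions. If $\pi$ is a non-trivial irreducible unitary
representation of $G$ and $s=(X,Y)\in K$, then the average of $\pi(h(s))$
is the $j$th power of $(I+\pi(X)+\pi(Y))/3$. This operator has norm less
than $1$, as $\pi(X)$ and $\pi(Y)$ have no common fixed unit vector. By
compactness its powers tend to $0$ uniformly on $K$. Hence the averages of
$f_1(Xh(s))$ and $f_2(Yh(s))$ tend to $\mu_1$ and $\mu_2$, uniformly on
$K$. For large $j$, the list of all $3^{2j}$ pairs $(xh,yh')$ has the
required property with $\tau=\mu_1\mu_2/4$.
\end{proof}

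Call a set $E\subset G^2$ \emph{invertible} if for each positive word $u$
and each $\eta>0$ there is a positive word $g$ such that $|(gu)(s)|<\eta$
for all $s\in E$.

\begin{lemma}\label{lem:cover}
There is an integer $M$, depending only on $G$, such that every compact set
$K$ of dense pairs is a union of $M$ invertible sets.
\end{lemma}

\begin{proof}
Let $D=2\dim G$ and choose $M$ so that
\begin{equation}\label{eq:M}
\theta^{\tau M}L^{2D}<1.
\end{equation}
Given $K$, put $e=e_K/2$ and take a list $(a_i,b_i)$, $1\leq i\leq m$, from
Lemma~\ref{lem:equi}. Let $\nu$ be a large integer. The constants
$C_1,C_2,C_3\geq1$ below may depend on $K$ and on the list, but not on
$\nu$.

Let $\omega_1,\ldots,\omega_m$ be independent copies of the random word of
Lemma~\ref{lem:random}. Let $\bar a_i,\bar b_i$ be the words in
$\bar x,\bar y$ that represent $a_i^{-1},b_i^{-1}$. Substituting
$a_i,b_i,\bar a_i,\bar b_i$ for $x,y,\bar x,\bar y$ in
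$\omega_i*\kappa(B,e)$ gives a random null word $\beta_i$ of length at most
$C_1L^\nu$. If $\sigma$ is a state with base $s$, then its composite with
this substitution is a state with base $(a_i(s),b_i(s))$. So
Lemmas~\ref{lem:contract} and~\ref{lem:random} show that
\begin{equation}\label{eq:capture}
\Prob\big(|\sigma(\beta_i)|>e\big)\leq\theta^\nu
\qquad\mbox{if }(a_i(s),b_i(s))\in B.
\end{equation}
Now put $\kappa=\kappa(K,e/(C_1L^\nu))$ and
\[ \pi_i=\kappa*\beta_1*\kappa*\beta_2*\cdots*\kappa*\beta_i
\qquad(1\leq i\leq m). \]
By the length bound in Lemma~\ref{lem:contract}, $\pi_m$ has length at most
$\lambda=(C_2L^{2\nu})^m$. Let $r$ be the random positive word obtained by
deleting all letters $\bar x,\bar y$ from $\pi_m$. It contains both $x$ and
$y$.

Fix $s\in K$, and let $\sigma$ be the state with base $s$ and
$\sigma(\bar x)=\sigma(\bar y)=1$, so that $r(s)=\sigma(\pi_m)$. Suppose
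that $|\sigma(\pi_{i-1})|\leq e$. Then
$|\sigma(\pi_{i-1}*\kappa)|\leq e/(C_1L^\nu)$, by~(\ref{eq:star}) and
Lemma~\ref{lem:contract}. Hence $|\sigma(\pi_i)|\leq e$ for every value of
$\beta_i$, by~(\ref{eq:error}) and~(\ref{eq:star}). Thus $|r(s)|>e$ only if
$|\sigma(\pi_i)|>e$ for all $i$. For at least $\tau m$ values of $i$ this
last event has probability at most $\theta^\nu$ conditionally on
$\beta_1,\ldots,\beta_{i-1}$, by~(\ref{eq:star}) and~(\ref{eq:capture}).
Therefore
\[ \Prob\big(|r(s)|>e\big)\leq\theta^{\tau\nu m}. \]

As $G^2$ is a compact manifold of dimension $D$, there is a set
$S\subset K$ of at most $C_3\lambda^D$ points such that each point of $K$
is within $e/\lambda$ of $S$. Take $M$ independent copies $r_1,\ldots,r_M$
of $r$. The probability that some $s\in S$ has $|r_j(s)|>e$ for all $j$ is
at most
\[ C_3\lambda^D\theta^{\tau\nu mM}
=C_3C_2^{mD}\big(\theta^{\tau M}L^{2D}\big)^{\nu m}. \]
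By~(\ref{eq:M}) this is less than $1$ when $\nu$ is large. Fix words
$r_1,\ldots,r_M$ for which no such $s$ exists. By~(\ref{eq:lip}), $K$ is
the union of the sets
\[ K_j=\{s\in K:|r_j(s)|\leq e_K\}. \]

It remains to show that $K_j$ is invertible. If $s\in K_j$, then the state
with base $s$ that sends $\bar x,\bar y$ to $x_{r_j}(s),y_{r_j}(s)$ has
error at most $e_K$. So substituting $x_{r_j},y_{r_j}$ for $\bar x,\bar y$
in $\kappa(K,t)$ gives a positive word $z$, containing $x$ and $y$, with
$|z(s)|\leq t$ on $K_j$. The values of the positive words $x_z,y_z$ on
$K_j$ are then within $t$ of those of $x^{-1},y^{-1}$. Given $u$, let $g$
be the result of substituting $x_z,y_z$ for $x^{-1},y^{-1}$ in $u^{-1}$.
Then $|(gu)(s)|\leq\ell(u)t$ on $K_j$, and $t$ can be taken arbitrarily
small.
\end{proof}

\begin{lemma}\label{lem:compact}
Every compact Lie group has almost laws.
\end{lemma}

\begin{proof}
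We use induction on the dimension of the group $G$.

Suppose first that $G$ is simple. Take $M$ from Lemma~\ref{lem:cover} and
put $\delta=\varepsilon/2^M$. The subgroups $H_1,\ldots,H_k$ of
Lemma~\ref{lem:standard} have smaller dimension than $G$, so they have a
common $\delta$-law $(u_0,v_0)$ with respect to the metric of $G$. Each
pair that is not dense is conjugate into some $H_i$, and so the compact set
\[ K=\{s\in G^2:d(u_0(s),v_0(s))\geq\delta\} \]
consists of dense pairs. Write it as a union of invertible sets
$K_1,\ldots,K_M$. For $i=1,\ldots,M$ in turn, choose a positive word $g_i$
with $|(g_iu_{i-1})(s)|<\delta$ on $K_i$, and put
\[ u_i=u_{i-1}g_iv_{i-1},\qquad v_i=v_{i-1}g_iu_{i-1}. \]
These are distinct positive words of the same length. For any
$u,g,v\in G$, comparison with $ugu$ and with $v$ shows, respectively, that
\[ d(ugv,vgu)\leq2d(u,v)\qquad\mbox{and}\qquad d(ugv,vgu)\leq2|gu|. \]
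Thus $d(u_i(s),v_i(s))$ at most doubles at each step. It is less than
$\delta$ if $i=0$ and $s\notin K$, and less than $2\delta$ if $s\in K_i$.
Hence $(u_M,v_M)$ is an $\varepsilon$-law for $G$.

Next suppose that $G$ is connected, with centre $Z$. Then $G/Z$ is a direct
product of simple groups of dimension at most $\dim G$, and so has almost
laws. (If $G/Z$ is trivial, use the pair $(x,y)$.) So there are distinct
positive words $u,v$ of the same length such that $u(s)$ is always within
distance less than $\varepsilon/2$ of the coset $v(s)Z$. This coset
centralizes $v(s)$, so $(uv,vu)$ is an $\varepsilon$-law for $G$.

Finally, if $G$ has $m$ components, substitute $x^m,y^m$ for $x,y$ in an
$\varepsilon$-law for the identity component.
\end{proof}

We now pass from groups to semigroups. Let $\mathcal P$ be the set of pairs
$(X,Y)$ in the statement of the Main Theorem. It is compact, and it
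contains $(f(s),f'(s))$ whenever $s\in\mathcal P$ and $f,f'$ are non-empty
positive words. Let $\mathcal P_k$ be the closed subset on which $X$ and
$Y$ both have rank at most $k$. We show by induction on $k$ that
$\mathcal P_k$ has an $\varepsilon$-law. For $k=0$ the pair $(x,y)$ will
do.

Let $1\leq k\leq n$ and let $(U,V)$ be an $\varepsilon$-law for
$\mathcal P_{k-1}$. There is $\eta>0$ such that
$\|U(P,Q)-V(P,Q)\|<\varepsilon$ for each $(P,Q)\in\mathcal P$ satisfying
\begin{equation}\label{eq:either}
\|P-Q\|\leq\eta\qquad\mbox{or}\qquad
\max\{\|\Lambda^kP\|,\|\Lambda^kQ\|\}\leq\eta,
\end{equation}
where $\Lambda^k$ denotes the $k$th exterior power. In the first case this
holds because changing one letter at a time gives the bound
$R^2\ell(U)\|P-Q\|$. In the second it holds by compactness, since
$\Lambda^kP=0$ exactly when $P$ has rank less than $k$.

Let $\delta=\min\{1,\eta/R^4\}$. By Lemma~\ref{lem:compact} there is a
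$\delta$-law $(u_0,v_0)$ for the unitary group of degree $k$, with the
operator norm. Evaluation at the pairs $(I,\zeta I)$ with $|\zeta|=1$ shows
that $y$ occurs equally often in $u_0$ and $v_0$. As $x$ and $xy$ freely
generate a submonoid,
\[ u_1=u_0(x,xy)\,x\qquad\mbox{and}\qquad v_1=v_0(x,xy)\,x \]
are distinct positive words of the same length.

For $s=(X,Y)\in\mathcal P_k$ put $\alpha=\tr\Lambda^kX$ and
$\beta=\tr\Lambda^k(XY)$. The maps $\Lambda^kX$ and $\Lambda^k(XY)$ have
rank at most $1$ and bounded powers, so $|\alpha|,|\beta|\leq1$.

Suppose that $|\alpha\beta|=1$. Then the image $E$ of $X$ has dimension
$k$. Both $X$ and $XY$ map $E$ to itself, with determinants $\alpha$ and
$\beta$. Their restrictions to $E$ therefore generate a semigroup whose
closure $H$ in $GL(E)$ is compact. A compact subsemigroup of a topological
group is a subgroup, so $H$ is a compact group, and its elements have norm
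at most $R$. Averaging over $H$ gives an invariant Hermitian norm on $E$
that differs from the original norm by a factor of at most $R$ in either
direction. It follows that $u_0(X,XY)-v_0(X,XY)$ has norm less than
$R^2\delta$ on $E$, and so $\|u_1(s)-v_1(s)\|<R^3\delta$.

Hence $|\alpha\beta|$ is bounded by a constant less than $1$ on the compact
set
\[ \mathcal Q=\{s\in\mathcal P_k:\|u_1(s)-v_1(s)\|\geq R^3\delta\}. \]
For $j\geq1$ let $f=(x^2y)^ju_1$ and $f'=(x^2y)^jv_1$. The map
$\Lambda^k(X^2Y)=\alpha\Lambda^k(XY)$ has rank at most $1$ and trace
$\alpha\beta$, so
\[ \|\Lambda^kf(s)\|,\ \|\Lambda^kf'(s)\|\leq|\alpha\beta|^{j-1}R^k. \]
Choose $j$ so that this bound is at most $\eta$ on $\mathcal Q$. On
$\mathcal P_k\setminus\mathcal Q$ we have
$\|f(s)-f'(s)\|\leq R^4\delta\leq\eta$. Thus $(f(s),f'(s))$
satisfies~(\ref{eq:either}) for every $s\in\mathcal P_k$, and so
$(U(f,f'),V(f,f'))$ is an $\varepsilon$-law for $\mathcal P_k$. Since
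$\mathcal P_n=\mathcal P$, the Main Theorem is proved.

\end{document}
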